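# An elementary proof of the description of the isometries of Hilbert space valued rearrangement-invariant spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randrianantoanina proved that if $X$ is a rearrangement-invariant space other than $L_2$ and $H$ is a separable Hilbert space of dimension at least two, then every surjective isometry of $X(H)$ is a weighted composition operator. Unless $X$ is a renorming of some $L_p$, the weight is unimodular and the transformation preserves measure. We give a short proof of both assertions, using only the Hahn–Banach theorem and standard measure theory. The original hypothesis that the Köthe dual of $X$ is norming is not needed.

## 1. Introduction

Let $(\Omega,\mu)$ be $[0,1]$ with Lebesgue measure, or a subset of $\mathbb N$ with counting measure. Sets and functions are Borel and are identified modulo null sets. A Borel automorphism of $\Omega$ is *nonsingular* if it and its inverse preserve null sets.

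An *r.i. space* is a Banach space $X$ of functions on $\Omega$, integrable on sets of finite measure, with the following properties.

1. If $|f|\le |g|$ and $g\in X$, then $f\in X$ and $\|f\|_X\le\|g\|_X$.
2. If $f\in X$ and $\tau$ is a measure-preserving Borel automorphism, then the *rearrangement* $f\circ\tau$ lies in $X$ and has the same norm.
3. If $\mu(A)<\infty$, then $\chi_A\in X$. If $\mu(A)=1$, then $\|\chi_A\|_X=1$.

For a separable Hilbert space $H$ and $f:\Omega\to H$, write $|f|(t)=\|f(t)\|_H$. The space $X(H)$ consists of the measurable $f$ with $|f|\in X$, normed by $\|f\|=\||f|\|_X$.

**Theorem.** *Let $X$ be an r.i. space whose norm is not proportional to the $L_2$-norm. Let $H$ be a separable real or complex Hilbert space with $\dim_{\mathbb R}H\ge2$, and let $T$ be a surjective linear isometry of $X(H)$.*

**(a)** *There are a Borel function $a:\Omega\to(0,\infty)$, a nonsingular Borel automorphism $\sigma$ of $\Omega$, and a strongly measurable family $S(t)$ of surjective linear isometries of $H$ such that, for every $f\in X(H)$,*
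$$Tf(t)=a(t)\,S(t)f(\sigma(t))\quad\text{a.e.}\tag{1}$$

**(b)** *Unless $X$ is $L_p[0,1]$ with an equivalent norm for some $1\le p\le\infty$, we have $a=1$ a.e. and $\sigma$ preserves measure.*

The exclusion of $H=\mathbb R$ is also a standing assumption in [Ra]. It cannot be dropped, as the plane with a regular octagon as unit ball shows.

### Previous results

For spaces whose Köthe dual $X'$ is norming, this is the main theorem of Randrianantoanina [Ra]. Hers is the only proof I know in this generality. It uses:

- the theory of Flinn elements and the automatic $\sigma(X,X')$-continuity of isometries, from Kalton and Randrianantoanina [KR];
- the Calvert–Fitzpatrick characterization of $\ell_p$, and a dichotomy between $X$ and $X'$;
- separate theorems of Greim and Cambern for $X=L_p$, and of Rosenthal for $\dim X=2$;
- for part (b), the rigidity theorem [KR, Theorem 7.2], which was announced by Zaidenberg [Z1] and is proved in [KR] by way of Boyd indices.

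Sums of Hilbert spaces over a 1-unconditional basis are treated by Rosenthal [Ro]. The complex scalar case goes back to Lumer [L], Tam [T] and Zaidenberg [Z1, Z2]. The proof in [Z2] relies on results about finite-dimensional isometry groups, and on a separate theorem to pass from indicator functions to all functions. The recent work of Guo and Huang [GH] concerns real scalar and noncommutative spaces with order-continuous norm.

### What is new

The contribution is a proof of the whole theorem that uses none of these results. It also removes the assumption that $X'$ is norming.

We follow Lumer's scheme [L] of conjugating Hermitian operators, in the real, skew-Hermitian form used in [Ro]. Testing such operators on norming pairs altered by signs and permutations is also a known device; compare [T, A, HS]. Three short arguments replace the remaining machinery.

- A skew-Hermitian operator $K$ with $K^2f=0$ has $Kf=0$. Applied to an off-diagonal corner, this passes from simple functions to all functions without any density or weak continuity (Proposition 3).
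- A pointwise identity shows that $T$ conjugates multiplications by indicators to multiplications by indicators (Proposition 4).
- Alternating an isometry that has a nontrivial weight with rearrangements flattens a function, while preserving both its $X$-norm and an $L_p$-norm. This gives (b) (Proposition 5).

## 2. Preliminaries

Since $X(H)$ depends only on the nonnegative functions in $X$, we take $X$ real. We regard a complex $H$ as a real Hilbert space, and check complex linearity of $S(t)$ at the end. Put $P_Af=\chi_Af$.

We use three standard facts of measure theory, all trivial for counting measure.

**(M1)** Given two finite families of pairwise disjoint sets with $\mu(A_i)=\mu(B_i)<\infty$, some measure-preserving Borel automorphism carries each $A_i$ onto $B_i$ modulo null sets. This follows from the isomorphism theorem for measures [Ke, 17.41].

**(M2)** Every automorphism of the Boolean algebra of Borel sets modulo null sets has the form $A\mapsto\sigma^{-1}(A)$ for a nonsingular Borel automorphism $\sigma$ [Ke, 15.10].

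**(M3)** Call $B$ *good* for a measurable $f:\Omega\to H$ if $\mu(B)<\infty$ and $f$ is a uniform limit of simple functions on $B$. By Egorov's theorem, countably many good sets cover almost all of $\Omega$.

We also need two familiar properties of r.i. spaces. We include the proofs to show that they require nothing of $X'$.

**Averaging.** *Let $E_1,\dots,E_n$ be disjoint sets of positive measure (singletons if $\Omega\subseteq\mathbb N$). Let $\mathbb Ef$ equal the mean of $f$ over $E_i$ on each $E_i$, and zero elsewhere. Then $\|\mathbb Ef\|_X\le\|f\|_X$.*

Only $[0,1]$ needs proof, and we may take $f\ge0$ supported on $\bigcup E_i$. Suppose each $E_i$ splits into $N$ pieces of equal measure on which $f$ is constant. Then $\mathbb Ef$ is the mean of $N$ rearrangements of $f$, obtained by shifting the pieces cyclically, and the inequality follows. A general $f$ is an $L_1$-limit of such functions $g$ with $0\le g\le f$: take simple minorants and shrink their level sets to rational fractions of each $E_i$. Then $\mathbb Eg\to\mathbb Ef$ uniformly and $\|\mathbb Eg\|_X\le\|f\|_X$, which proves the claim.

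In particular, on $[0,1]$,
$$\|f\|_1\le\|f\|_X\le\|f\|_\infty.\tag{2}$$

A *step function* is a finitely supported sequence or, on $[0,1]$, a function constant on the dyadic intervals of some generation.

**Completion.** *Let $1\le p<\infty$ and $c,C>0$. If $c\|f\|_p\le\|f\|_X\le C\|f\|_p$ for all step functions, then $X=L_p$ and these inequalities hold throughout.*

Step functions are dense in $L_p$, the space $X$ is complete, and convergence in either space implies $L_1$-convergence on sets of finite measure. So $L_p\subseteq X$, with the same inequalities. If $f\in X$, every integrable simple $g$ with $0\le g\le|f|$ satisfies $c\|g\|_p\le\|f\|_X$. Hence $f\in L_p$.

## 3. Skew-Hermitian operators are local

The hypothesis on the norm of $X$ enters only through the following lemma.

**Lemma 1.** *There are disjoint sets $E_1,\dots,E_n$ of the same finite measure $\delta>0$, and nonnegative functions $x=\sum x_i\chi_{E_i}$ and $y=\sum y_i\chi_{E_i}$, such that $x_1y_2\ne x_2y_1$ and*
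$$\int xy=\|x\|_X,\qquad \Big|\int fy\Big|\le\|f\|_X\quad(f\in X).\tag{3}$$

*Proof.* By Completion, the norms of $X$ and $L_2$ differ on some space $F=\operatorname{span}\{\chi_{E_i}\}$, where the $E_i$ are finitely many singletons or the dyadic intervals of one generation. The norms agree on indicators of sets of measure one. So $\|\cdot\|_X$ is not constant on
$$\Sigma=\{x\in F: x\ge0,\ \|x\|_2=1\}.$$

For each $x\in\Sigma$, Hahn–Banach gives $y\in F$ satisfying (3) for $f\in F$. We may replace $y$ by $|y|$. Since $\int fy=\int(\mathbb Ef)y$, Averaging gives (3) for all $f\in X$.

Suppose that $y$ is always a multiple of $x$. Then $y=\|x\|_X\,x$, so $\|x'\|_X\ge\|x\|_X\int xx'$ for all $x,x'\in\Sigma$. Divide the great-circle arc in $\Sigma$ from $x$ to $x'$, of angle $\gamma$, into $N$ equal parts. Applying the inequality to each part gives
$$\|x'\|_X\ge\|x\|_X\cos^N(\gamma/N)\longrightarrow\|x\|_X.$$
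Thus the norm is constant on $\Sigma$, a contradiction. Hence $x_iy_j\ne x_jy_i$ for some $x,i,j$, and we relabel. ∎

A functional $\ell$ *norms* $f$ if $\|\ell\|\le1$ and $\ell(f)=\|f\|$. A bounded operator $K$ on $X(H)$ is *skew-Hermitian* if $\ell(Kf)=0$ whenever $\ell$ norms $f$. These operators form a linear space $\mathcal K$, which is invariant under conjugation by surjective isometries.

**Lemma 2.**

1. *If $J(t)$ is a bounded, strongly measurable family of skew-symmetric operators on $H$, then $f\mapsto J(\cdot)f(\cdot)$ belongs to $\mathcal K$.*
2. *If $K\in\mathcal K$ and $A\cap B=\emptyset$, then $K_{A,B}:=P_AKP_B+P_BKP_A$ belongs to $\mathcal K$.*
3. *If $K\in\mathcal K$ and $K^2f=0$, then $Kf=0$.*

*Proof.* 1. Let $\|J(t)\|\le C$ and let $\ell$ norm $f$. Since $Jf\perp f$ pointwise, for all real $s$ we have
$$\|f\|+s\,\ell(Jf)\le\|f+sJf\|\le(1+C^2s^2)^{1/2}\|f\|.$$
Letting $s\to0$ from both sides gives $\ell(Jf)=0$.

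2\. The operator $R=I-2P_A$ is an isometric involution, so $\mathcal K$ contains
$$\tfrac12(K-RKR)=P_AKP_{A^c}+P_{A^c}KP_A.$$
Applying the same operation to this operator, with $B$ in place of $A$, gives $K_{A,B}$.

3\. Let $\ell$ norm $f+sKf$. Since $K(f+sKf)=Kf$, we have $\ell(Kf)=0$. So $\|f+sKf\|=\ell(f)\le\|f\|$ for every $s$, which forces $Kf=0$. ∎

**Proposition 3.** *Every $K\in\mathcal K$ commutes with every $P_A$.*

*Proof. Step 1: simple functions.* Take $x,y,\delta$ from Lemma 1. Let $A,B$ be disjoint sets of positive measure at most $\delta$, and let $h,k\in H$ be unit vectors. Put
$$\alpha=\int_B\langle K(\chi_Ah),k\rangle,\qquad \beta=\int_A\langle K(\chi_Bk),h\rangle .$$
Rearranging $x$ and $y$ simultaneously preserves (3), so by (M1) we may assume $A\subseteq E_1$ and $B\subseteq E_2$. Let $u=h$ on $A$ and $u=k$ off $A$. By (3), the functional $\ell(f)=\int y\langle f,u\rangle$ norms $xu$. Hence
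$$0=\ell\big(K_{A,B}(xu)\big)=x_1y_2\,\alpha+x_2y_1\,\beta .$$
Rearranging instead so that $A\subseteq E_2$ and $B\subseteq E_1$ gives
$$0=x_2y_1\,\alpha+x_1y_2\,\beta .$$
The numbers $x_1y_2$ and $x_2y_1$ are nonnegative and distinct, so $\alpha=0$.

As $B$ and $k$ are arbitrary, $K(\chi_Ah)$ vanishes off $A$. By linearity, if a simple function is supported in a set of finite measure, then its image under $K$ is supported in that set. By continuity,
$$P_{B^c}KP_B\,g=0\quad\text{whenever $B$ is good for $g\in X(H)$.}\tag{4}$$

*Step 2: all functions.* Let $A$ be any set, let $f=P_Af$, and put $g=Kf$. Let $B\subseteq A^c$ be good for $g$. By (4),
$$K_{A,B}f=P_Bg,\qquad K_{A,B}^2f=P_AKP_Bg=0.$$
Parts 2 and 3 of Lemma 2 give $P_Bg=0$. By (M3), $g$ vanishes off $A$. Thus $P_{A^c}KP_A=0$. Exchanging $A$ and $A^c$, we conclude that $KP_A=P_AKP_A=P_AK$. ∎

## 4. Proof of part (a)

**Proposition 4.** *For every set $A$ there is a set $B$ with $TP_AT^{-1}=P_B$.*

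*Proof.* Since $T^{-1}\mathcal KT=\mathcal K$, Proposition 3 shows that the projection $Q=TP_AT^{-1}$ commutes with $\mathcal K$. So its range and kernel are invariant under the skew-symmetric multipliers of Lemma 2.

There are finitely many skew-symmetric operators $J_i$ on $H$ with $\sum J_i^2=-I$. If $\dim H=\infty$, one suffices: pair off an orthonormal basis and rotate each resulting plane by a right angle. If $2\le d=\dim H<\infty$, take an orthonormal basis $(e_j)$ and the operators
$$v\mapsto(d-1)^{-1/2}\big(\langle v,e_j\rangle e_k-\langle v,e_k\rangle e_j\big),\qquad j<k.$$
Multiplication by a bounded real function $b$ equals $-\sum(bJ_i)J_i$. So it too preserves $\operatorname{ran}Q$ and $\ker Q$.

We claim that any $f\in\operatorname{ran}Q$ and $g\in\ker Q$ have disjoint supports. After multiplying both by $(1+|f|+|g|)^{-1}$, we may assume that they are bounded. The operators
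$$J(t)v=\langle v,f(t)\rangle g(t)-\langle v,g(t)\rangle f(t)$$
are then skew-symmetric and uniformly bounded, and
$$|f|^2g=Jf+\langle f,g\rangle f .$$
The left side lies in $\ker Q$ and the right side in $\operatorname{ran}Q$. So both vanish, proving the claim.

Choose a nowhere vanishing $z\in X(H)$ and let $B=\{Qz\ne0\}$. By the claim, every element of $\ker Q$ vanishes on $B$. Since $z-Qz\in\ker Q$ is nonzero throughout $B^c$, every element of $\operatorname{ran}Q$ vanishes on $B^c$. Therefore $Q=P_B$. ∎

The map $A\mapsto B$ preserves intersections and complements. It is bijective modulo null sets, because Proposition 4 also applies to $T^{-1}$. By (M2) there is a nonsingular Borel automorphism $\sigma$ with
$$TP_A=P_{\sigma^{-1}(A)}T\quad\text{for all }A.\tag{5}$$

If $\Omega\subseteq\mathbb N$, then (5) says that $T$ maps the copy of $H$ at $\sigma(t)$ isometrically onto the copy at $t$. Call this map $S(t)$. Then (5) gives (1) with $a=1$. Permutations preserve counting measure, so both (a) and (b) are proved for sequence spaces.

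From now on $\Omega=[0,1]$. We identify each $h\in H$ with a constant function.

**The weight.** For unit vectors $h,k$ we have $|Th|=|Tk|$ a.e. Otherwise, after possibly exchanging $h$ and $k$, there are $c>1$ and a set $B=\sigma^{-1}(A)$ of positive measure on which $|Th|\ge c|Tk|$. Then (5) gives the contradiction
$$\|\chi_A\|_X=\|P_BTh\|\ge c\,\|P_BTk\|=c\,\|\chi_A\|_X.$$
So there is a Borel function $a$ such that, for each $h\in H$, $|Th|=a\|h\|_H$ a.e. By (5) and the injectivity of $T$, we have $a>0$ a.e.

**The operators $S(t)$.** Let $(e_j)$ be an orthonormal basis of $H$. By polarization, the vectors $Te_j(t)/a(t)$ are orthonormal for all $t$ outside one null set. Hence
$$S(t)e_j=Te_j(t)/a(t)$$
defines a strongly measurable family of linear isometries of $H$ into itself. On the exceptional null set put $a=1$ and $S=I$.

**The formula.** By (5), formula (1) holds for simple functions with values in $\operatorname{span}\{e_j\}$. It passes to uniform limits, since the right side converges pointwise and, by (2), the left side converges in $L_1(H)$. So if $f\in X(H)$ and $A$ is good for $f$, then (1) holds for $P_Af$. By (5), it holds for $f$ a.e. on $\sigma^{-1}(A)$. By (M3), it holds for $f$ a.e. on $[0,1]$.

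Each constant $e_j$ lies in the range of $T$. So, by (1), for a.e. $t$ the closed subspace $S(t)H$ contains every $e_j$, and $S(t)$ is surjective. If $T$ is complex-linear, then (1) gives $S(t)(ie_j)=iS(t)e_j$ for all $j$ and a.e. $t$, so $S(t)$ is complex-linear. Redefining $S=I$ on a null set completes the proof of (a). ∎

## 5. Proof of part (b)

Apply (1) to $fh$, where $f\in X$ and $h$ is a unit vector. This shows that $f\mapsto a\cdot(f\circ\sigma)$ is an isometry of $X$ into itself. So (b) follows from the next proposition, the rigidity theorem of [Z1] and [KR], which we prove directly.

**Proposition 5.** *Let $X$ be an r.i. space on $[0,1]$, let $a>0$ be a Borel function, and let $\sigma$ be a nonsingular Borel automorphism. Suppose that $Vf=a\cdot(f\circ\sigma)$ is an isometry of $X$ into itself. Then either $a=1$ a.e. and $\sigma$ preserves measure, or $X=L_p$ with an equivalent norm for some $1\le p\le\infty$.*

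*Proof.* Define the density $w>0$ by $\mu(\sigma(B))=\int_Bw$, and let $\varphi(t)=\|\chi_{[0,t]}\|_X$. Since $V\chi_{\sigma(B)}=a\chi_B$,
$$\varphi\Big(\int_Bw\Big)=\|a\chi_B\|_X.\tag{6}$$

*Step 1: $a=w^\theta$ for some $\theta\in[0,1]$.* For $0<r\le t\le1$, averaging $\chi_{[0,r]}$ over $[0,t]$ gives $(r/t)\varphi(t)\le\varphi(r)\le\varphi(t)$. So $\psi(s)=\log\varphi(e^s)$ is nondecreasing and 1-Lipschitz on $(-\infty,0]$, with $\psi(0)=0$. Let $\theta\in[0,1]$ be a limit point of $\psi(s)/s$ as $s\to-\infty$.

Let $(u,v)$ be in the essential range of $(\log a,\log w)$, and let $\varepsilon>0$. For all sufficiently negative $s$, there is a set $B$ of measure $e^s$ on which $|\log a-u|<\varepsilon$ and $|\log w-v|<\varepsilon$. The logarithms of the two sides of (6) are then within $\varepsilon$ of $\psi(s+v)$ and $u+\psi(s)$, respectively. Hence
$$\psi(s+v)-\psi(s)\to u\qquad(s\to-\infty).$$
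If $v=0$, then $u=0$. If $v\ne0$, summing along a progression of step $|v|$ and using the Lipschitz bound gives $\psi(s)/s\to u/v$. In both cases $u=\theta v$. Thus $a=w^\theta$ a.e.

If $w=1$ a.e., the first alternative holds. Assume otherwise. Since $\int w=1$, both $\{w>1\}$ and $\{w<1\}$ have positive measure.

*Step 2: if $\theta=0$, then $X=L_\infty$.* Here $a=1$. Choose $c>1$ with $\mu\{w\ge c\}>0$. Applying (6) to subsets of $\{w\ge c\}$ gives $\varphi(ct)\le\varphi(t)$ for all small $t$. By iteration, $\kappa=\inf_{t>0}\varphi(t)>0$. Therefore $\kappa\|f\|_\infty\le\|f\|_X\le\|f\|_\infty$ for all $f\in X$.

*Step 3: if $\theta>0$, then $X=L_p$ with $p=1/\theta$.* Since $a^p=w$, the operator $V$ also preserves the $L_p$-norm. Choose $1<\lambda<\Lambda$ so that the disjoint sets
$$U=\sigma\big(\{1\le a\le\Lambda\}\big),\qquad D=\sigma\big(\{1/\Lambda\le a\le1/\lambda\}\big)$$
have positive measure. Choose $m>0$ with $m^{-p}\le\min\{\mu(U),\mu(D)\}$, and put $M=\Lambda^2m$.

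Call a bounded function $g\ge0$ *admissible* if $\|g\|_p\le1$ and all its nonzero values are at least $m$. Its support then has measure at most $m^{-p}$. By (M1) we can rearrange $g$ so that
$$\{0<g<\Lambda m\}\subseteq U,\qquad \{g\ge\Lambda m\}\subseteq D.$$
Now apply $V$. Values in $[m,\Lambda m)$ are multiplied by factors in $[1,\Lambda]$, so they land in $[m,M]$. Values at least $\Lambda m$ are multiplied by factors in $[1/\Lambda,1/\lambda]$, so they remain at least $m$. The resulting function $g'$ is therefore admissible, has the same norms as $g$ in $X$ and in $L_p$, and satisfies
$$\|g'\|_\infty\le\max\{M,\ \|g\|_\infty/\lambda\}.$$
After finitely many repetitions we obtain a function bounded by $M$, with both norms unchanged.

Let $f\ge0$ be bounded with $\|f\|_p=1$. Put $f_0=f\chi_{\{f<m\}}$, so that $f_0\le M$. The function $f-f_0$ is admissible, so it has the same two norms as some $g$ with $0\le g\le M$. By (2),
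$$\|f\|_X\le\|f_0\|_X+\|g\|_X\le2M$$
and
$$1=\|f_0\|_p^p+\|g\|_p^p\le M^{p-1}\big(\|f_0\|_X+\|g\|_X\big)\le2M^{p-1}\|f\|_X.$$
So the norms of $X$ and $L_p$ are equivalent on bounded functions. By Completion, $X=L_p$ with an equivalent norm. ∎

This completes the proof of the Theorem.
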